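\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dE}{\delta_{\mathrm{EPI}}}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\title{Optimal constants for entropy power inequalities\\ in compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be independent random variables in a connected compact abelian group, with relative entropies $a$ and $b$ from Haar measure. Gavalakis, Kontoyiannis, Sriramu and Wagner proved that $h(X+Y)-h(Y)\geq c(a)\,b$ for $b\le a$, with a small explicit $c(a)>0$. We prove this inequality with $c(a)=1-\rho(a)^2$, where $\rho(a)$ is the first Fourier coefficient of the von Mises law of relative entropy $a$, for all $(a,b)$ outside a fixed compact square in $(0,\infty)^2$. For no value of $a$ can this constant be increased. Inside the square we lose a factor of at most $14$. We also obtain stability of $h(X+Y)\geq\frac12h(X)+\frac12h(Y)$ with the optimal linear rate and constant, and the optimal exponential rate of convergence for random walks. The main tool is an inequality that compares the entropy gained by adding $X$ with the entropy gained by adding $2X$.
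\end{abstract}

\section{Introduction}

\subsection{Entropy power inequalities on compact groups}

Let $(G,+)$ be a compact metrizable abelian group with Haar probability measure $\mu$. If $X$ has density $f$ with respect to $\mu$, its relative entropy from the uniform law is
\[
D(X)=D(f):=\int_G f\log f\,d\mu ,
\]
and its entropy is $h(X)=-D(X)$. Logarithms are natural. For independent $X,Y$, Jensen's inequality gives the \emph{maximal entropy power inequality} (EPI) $h(X+Y)\geq\max\{h(X),h(Y)\}$, and hence the \emph{EPI}
\[
\dE:=h(X+Y)-\tfrac12h(X)-\tfrac12h(Y)\geq0 .
\]

Gavalakis, Kontoyiannis, Sriramu and Wagner~\cite{GKSW} proved stability theorems for both inequalities. Suppose that $G$ is connected, or finite with no nontrivial proper subgroup, and that $\dE$ is below an absolute constant. By \cite[Theorem~1.2]{GKSW}, either
\begin{equation}\label{old1}
\max\{D(X),D(Y)\}\leq C\sqrt{\dE}\,\log(1/\dE),
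\end{equation}
or $G$ is finite and the Shannon entropies $H(X),H(Y)$ obey the same bound. For connected $G$ and $h(Y)\geq h(X)$, \cite[Theorem~1.4]{GKSW} gives
\begin{equation}\label{old2}
h(X+Y)-h(Y)\geq c\,D(Y),
\end{equation}
where $c$ is an explicit function of $h(X)$. It is of order $e^{30h(X)}$ as $h(X)\to-\infty$ and, as noted in~\cite{SGKW}, it never exceeds $3\times10^{-5}$. Our subject is the best constant in~\eqref{old2}.

\subsection{Related work}

On the circle, Kesal~\cite{Kesal} showed that the least value of $h(X+Y)$ at given $h(X),h(Y)$ approaches Shannon's expression when both entropies tend to $-\infty$. Wang~\cite{Wang} proved a related result in prime cyclic groups. The errors in these estimates are additive, so they do not identify the constant in~\eqref{old2}. Kesal also describes an unrefereed manuscript, not used here, which reports a near-uniform asymptotic and a spectral formula for the same extremal problem on compact Lie groups. Shiu and Ling~\cite{SL} bound $D(X+Y)$ from below and find its leading term when both densities tend uniformly to $1$.

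For particular laws of $X$, exact constants are classical. The logarithmic Sobolev inequalities of Weissler~\cite{Weissler} and Rothaus~\cite{Rothaus} show that the heat kernel on the circle contracts relative entropy by the square of its first Fourier coefficient. See~\cite{Yao,FI} for recent analogues on cycles.

\subsection{Main results: Sharp stability on compact groups}

Let $\T=\mathbb R/2\pi\mathbb Z$, and let $I_n$ denote the modified Bessel functions. The von Mises density $v_\kappa(x)=e^{\kappa\cos x}/I_0(\kappa)$ on $\T$ has Fourier coefficients $\rho_n=I_n(\kappa)/I_0(\kappa)$. Each $a\geq0$ equals $D(v_\kappa)$ for exactly one $\kappa\geq 0$, and we define
\[
\rho(a):=\frac{I_1(\kappa)}{I_0(\kappa)},\qquad\text{where}\qquad
a=\kappa\frac{I_1(\kappa)}{I_0(\kappa)}-\log I_0(\kappa).
\]

\begin{theorem}[Sharp stability of the maximal EPI]\label{main}
There is an absolute constant $\varepsilon\in(0,1)$ with the following property. Let $G$ be a connected, compact, metrizable abelian group, let $X,Y$ be independent random variables on $G$ with finite entropies, and put $a=D(X)$, $b=D(Y)$.
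\begin{itemize}
\item[$(i)$] If $(a,b)\notin[\varepsilon,1/\varepsilon]^2$, then
\begin{equation}\label{sharp}
h(X+Y)-h(Y)\geq\big(1-\rho(a)^2\big)\,D(Y).
\end{equation}
\item[$(ii)$] For all $a$ and $b$, inequality~\eqref{sharp} holds with its right-hand side divided by $14$.
\item[$(iii)$] If $G\neq\{0\}$, then for every $a>0$ there are $X$ and $Y_1,Y_2,\ldots$ with $D(X)=a$ and $D(Y_n)\to0$, such that $[h(X+Y_n)-h(Y_n)]/D(Y_n)\to1-\rho(a)^2$.
\end{itemize}
\end{theorem}

Thus the best constant in~\eqref{old2} is exactly $1-\rho(a)^2$ for \emph{every} $a$ once $D(Y)<\varepsilon$. It takes the same value, with no restriction on $Y$, when $a<\varepsilon$ or $a>1/\varepsilon$. No ordering of the entropies and no regularity of the densities is assumed. At the two ends,
\[
\rho(a)^2\sim a\quad(a\to0),\qquad\qquad 1-\rho(a)^2\sim\frac{2\pi}{e}\,e^{-2a}\quad(a\to\infty).
\]
Taking $X$ to be a wrapped Gaussian of vanishing variance in~\eqref{sharp} recovers the sharp logarithmic Sobolev inequality on the circle.

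We conjecture that~\eqref{sharp} also holds inside the square $[\varepsilon,1/\varepsilon]^2$, but we have not proved this. We have not computed a numerical value for $\varepsilon$.

The second result replaces~\eqref{old1} by the optimal bound.

\begin{theorem}[Sharp stability of the EPI]\label{epi}
There are absolute constants $\delta_0,C>0$ such that the following holds for independent $X,Y$ with finite entropies and $0<\dE\leq\delta_0$. If $G$ is connected, then
\begin{equation}\label{lin}
\max\{D(X),D(Y)\}\leq2\dE,
\end{equation}
and moreover $\dE\geq\frac12D(X)+\frac12D(Y)-D(X)D(Y)$. If $G$ is finite with no nontrivial proper subgroup, then either~\eqref{lin} holds or
\[
2\dE\leq H(X)+H(Y)\leq2\dE\Big(1+\frac{C}{\log(1/\dE)}\Big).
\]
\end{theorem}

There is equality in~\eqref{lin} whenever $Y$ is uniform. Theorem~\ref{main} also yields the optimal exponential rate for random walks, for all values of the step entropies; see Corollary~\ref{rates}.

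The proof of Theorem~\ref{main} starts by reducing to the circle, using the rearrangement inequality of Christ and Iliopoulou~\cite{CI}. There we split $Y$ into $2Y$ and one remaining bit. A Schur test and a scalar inequality then bound the entropy gain for $X$ in terms of the gain for $2X$ (Section~\ref{sec:doubling}). Iterating this bound gives part~$(ii)$, and gives~\eqref{sharp} for large $a$. For bounded $a$ and small $b$, we first show that a counterexample may be taken regular, and then exclude it by a fourth-order expansion.

Some of these ideas have precedents. The chain rule along subgroups of order two is used by Jog and Anantharam~\cite{JA}, and a dyadic induction for logarithmic Sobolev inequalities on cycles by Yao~\cite{Yao}. Rearrangement was applied to EPIs by Wang and Madiman~\cite{WM}. On the circle it is combined with a decomposition into arcs in~\cite{Kesal}.

\section{A doubling inequality on the circle}\label{sec:doubling}

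\subsection{Preliminaries}

Integrals over $\T$ are with respect to its Haar probability measure. The letters $c,C$ denote positive constants that may change from line to line. We write $\lambda(a)=\rho(a)^2$, so that~\eqref{sharp} reads $D(X+Y)\leq\lambda(a)b$. For an even density $f$ on $\T$, put $r_n=\int f(x)\cos nx\,dx$ and $r=r_1$.

\begin{lemma}[von Mises laws]\label{vm}
Let $a=D(v_\kappa)>0$, $\rho=\rho(a)$, $\lambda=\lambda(a)$ and $\tau=\tau(a):=\kappa/(2\rho)$.
\begin{itemize}
\item[$(i)$] $\lambda'(a)=1/\tau$, and $\tau$ increases from $\tau(0+)=1$. In particular $\lambda$ is increasing and concave, $\lambda(a)\leq a$, and $\lambda(a)/a$ is nonincreasing.
\item[$(ii)$] $\max\{0,2\lambda-1\}<\rho_2\leq\lambda$, and $0<\rho_n\leq\rho_2$ for $n\geq2$.
\item[$(iii)$] As $a\to\infty$, $1-\lambda\sim1/\kappa\sim(2\pi/e)e^{-2a}$. For $\kappa\geq1$, $v_\kappa(x)\leq C\sqrt\kappa\,e^{-\kappa(1-\cos x)}$.
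\item[$(iv)$] If $f$ is even and $D(f)\leq a$, then $D(f\|v_\kappa)\leq\kappa(\rho-r)$. In particular $r\leq\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative $d\rho/d\kappa=\frac12(1+\rho_2)-\lambda$ is the variance of $\cos x$ under $v_\kappa$, so it is positive. Also $da/d\kappa=\kappa\,d\rho/d\kappa$, whence $\lambda'(a)=2\rho/\kappa$. By the power series of $I_0$ and $I_1$, this is the mean of $1/(j+1)$ under weights proportional to $(\kappa^2/4)^j/j!^2$, $j\ge0$. It therefore decreases from $1$, which proves $(i)$.

Integration by parts gives $\rho/\kappa=\frac12(1-\rho_2)$, so the inequality $d(\rho/\kappa)/d\kappa\leq0$ is the same as $\rho_2\leq\lambda$. The rest of $(ii)$ follows from $d\rho/d\kappa>0$ and the classical fact that $I_n(\kappa)$ is positive and decreasing in $n$. Part $(iii)$ is Laplace's method. For $(iv)$, note that $D(f\|v_\kappa)=D(f)-\kappa r+\log I_0(\kappa)=D(f)-a+\kappa(\rho-r)$.
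\end{proof}

A function on $\T$ is \emph{symmetric decreasing} if it is even and nonincreasing on $[0,\pi]$. For a density $f$ on $G$, let $f^\star$ be the symmetric decreasing density on $\T$ that is equimeasurable with $f$. Then $D(f^\star)=D(f)$.

\begin{lemma}[Rearrangement]\label{rearr}
If $G$ is connected, then $D(f*g)\leq D(f^\star*g^\star)$ for all densities $f,g$ on $G$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{CI}, which is due to Baernstein when $G=\T$, measurable sets $A,B,E\subset G$ satisfy
\[
\int_E\mathbf 1_A*\mathbf 1_B\,d\mu\leq\int_{E^\star}\mathbf 1_{A^\star}*\mathbf 1_{B^\star},
\]
where $A^\star,B^\star,E^\star\subset\T$ are the centered arcs of the same measures. Integrating over the level sets of $f$ and $g$, and choosing $E=\{f*g>t\}$, gives $\int(f*g-t)_+\leq\int(f^\star*g^\star-t)_+$ for all $t>0$. It remains to use the identity $D(F)=\int_0^\infty[\int(F-t)_+-(1-t)_+]\,dt/t$, valid for every density $F$.
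\end{proof}

For $X$ with density $f$ on $\T$, define its \emph{jump constant} by
\[
J(X)=J(f):=\inf\Big\{1-\frac{D(f*g)}{D(g)}:\ 0<D(g)<\infty\Big\}.
\]
By Lemma~\ref{rearr}, $J(f)\geq J(f^\star)$, and for symmetric decreasing $f$ the infimum may be restricted to even $g$. Since $D$ is convex, $J$ is concave in $f$.

We will often use the following form of the Gibbs variational principle. For $W\geq0$ and bounded $\Psi$,
\begin{equation}\label{gibbs}
\E[W\Psi]\leq\Ent(W)+\E[W]\log\E e^{\Psi},\qquad \Ent(W):=\E[W\log W]-\E[W]\log\E[W].
\end{equation}

\subsection{A scalar inequality}

For $\xi>0$ and $x>0$, let
\[
\varphi(\xi)=\xi\tanh\xi-\log\cosh\xi\in(0,\log2),\qquad
\Xi_\xi(x)=\frac{\log\cosh(\xi x)}{x}-\log\cosh\xi ,
\]
and set $\Xi_\xi(0)=-\log\cosh\xi$.

\begin{lemma}\label{scalar}
For every $\xi>0$,
\begin{align}
e^{\frac43\Xi_\xi(x)}&\leq1+\tfrac43\varphi(\xi)(x-1),&&x\geq0,\label{sc1}\\
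e^{2\Xi_\xi(x)}&\leq1+2\varphi(\xi)(x-1),&&x\geq1.\label{sc2}
\end{align}
\end{lemma}

\begin{proof}
We first show that $N(t)=t^2/\varphi(t)$ is convex and satisfies $N'(t)\geq2t$. Write $S=\cosh^{-2}t$, $p=t\tanh t$ and $\omega=t^2S/\varphi$, where $\varphi=\varphi(t)$. Then $\varphi'=tS$ and $\varphi''=S(1-2p)$, so
\[
\varphi N''=2\omega\big(\omega+\omega^{-1}-\tfrac52+p\big).
\]
This is nonnegative if $p\geq\frac12$, so suppose $p<\frac12$. The function $t^2S-(2-\frac43p)\varphi$ vanishes at $0$ and has derivative $\frac43p'\varphi-\frac23tSp$. The derivative is nonnegative, because $p'\geq\tanh t$ and $\varphi=\int_0^ts\cosh^{-2}s\,ds\geq\frac12t^2S$. Hence $\omega\geq2-\frac43p>1$, and
\[
\omega+\omega^{-1}\geq2-\tfrac43p+(2-\tfrac43p)^{-1}\geq\tfrac52-p .
\]
So $N$ is convex. Next, $N'/t=(2\varphi-t^2S)/\varphi^2$. The function $2\varphi-t^2S-2\varphi^2$ vanishes at $0$ and has derivative $2tS(p-2\varphi)$. Here $p\geq2\varphi$, since $(p-2\varphi)'=\tanh t-tS\geq0$. Thus $N'\geq2t$.

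Now fix $\xi$ and write $\varphi=\varphi(\xi)$, $\Xi=\Xi_\xi$. We have $\Xi(1)=0$ and $\Xi'=1/N_\xi$, where $N_\xi(x)=N(\xi x)/\xi^2$ is convex, $N_\xi(1)=1/\varphi$ and $N_\xi'(1)\geq2$. Integrating the tangent bound $N_\xi(x)\geq1/\varphi+2(x-1)$ from $1$ to $x$ gives~\eqref{sc2}. Bernoulli's inequality then gives~\eqref{sc1} for $x\geq1$.

On $[0,1]$, consider $\Psi(x)=\frac34\log\big(1+\frac43\varphi(x-1)\big)-\Xi(x)$, which is well defined since $\frac43\log2<1$. The sign of $\Psi'(x)$ is that of $N_\xi(x)-1/\varphi-\frac43(x-1)$. This convex function vanishes at $1$ with positive slope. So $\Psi$ is increasing on some interval $[0,x_0]$ and decreasing on $[x_0,1]$. As $\Psi(1)=0$, it suffices to prove $\Psi(0)\geq0$, that is,
\[
1-\tfrac43\varphi(\xi)-\cosh^{-4/3}\xi\geq0 .
\]
The left-hand side vanishes at $\xi=0$ and has derivative $\frac43\cosh^{-2}\xi\,(\sinh\xi\cosh^{-1/3}\xi-\xi)$. This is nonnegative by Lazarevi\'c's inequality: the derivative of $\sinh\xi\cosh^{-1/3}\xi$ is $\frac23\cosh^{2/3}\xi+\frac13\cosh^{-4/3}\xi\geq1$.
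\end{proof}

\subsection{The doubling step}

Let $X$ have a symmetric decreasing density $f$ on $\T$, with $r>0$. Let $Q=(0,\pi/2)$ carry the uniform probability measure. For $z,y\in Q$, define
\begin{gather*}
p_+(z,y)=\tfrac14\big[f(z-y)+f(z+y)\big],\qquad
p_-(z,y)=\tfrac14\big[f(\pi-z-y)+f(\pi-|z-y|)\big],\\
P=p_++p_-,\qquad K=p_+-p_- .
\end{gather*}
Both kernels are symmetric. Since $|z-y|\leq\pi-z-y$ and $z+y\leq\pi-|z-y|$, we have $0\leq K\leq P$.

For an even function $g$ and $y\in Q$, put $\bar g(y)=\frac12[g(y)+g(\pi-y)]$ and $\tilde g(y)=\frac12[g(y)-g(\pi-y)]$. Splitting $\T$ into four quadrants shows that $F=f*g$ satisfies
\begin{equation}\label{fold}
\bar F(z)=\int_QP(z,y)\bar g(y)\,dy,\qquad \tilde F(z)=\int_QK(z,y)\tilde g(y)\,dy .
\end{equation}
In particular, $\int_QP(z,y)\,dy=1$ and $\int_QK(z,y)\cos y\,dy=r\cos z$.

For each $z\in Q$, define a random variable $M_z\geq 0$ as follows. Draw $y$ from the density $P(z,\cdot)$. Then set $M_z=\cos y$ with probability $K(z,y)/P(z,y)$, and $M_z=0$ otherwise. By~\eqref{fold}, for bounded $\psi$ with $\psi(0)=0$,
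\begin{equation}\label{law}
\E\psi(M_z)=\E\big[\operatorname{sgn}(V_z)\psi(|V_z|)\big],\qquad V_z:=\cos(z-X).
\end{equation}
In particular, $\E M_z=r\cos z$.

\begin{proposition}[Doubling inequality]\label{doubling}
Let $r^2\leq\lambda\leq1$ and $0<\gamma<1$, and put $R_z=rM_z/(\lambda\cos z)$. Suppose that
\begin{equation}\label{cond}
\E\exp\big(\Xi_\xi(R_z)/\gamma\big)\leq1\qquad\text{for all }z\in Q,\ \xi>0 .
\end{equation}
Then
\[
J(X)\geq\min\big\{1-\lambda,\ (1-\gamma)J(2X)\big\}.
\]
Condition~\eqref{cond} always holds when $\gamma=\frac34$.
\end{proposition}

\begin{proof}
The last claim follows from~\eqref{sc1}, because $\E R_z=r^2/\lambda\leq1$.

Let $Y$ be independent of $X$, with an even density $g$ of finite entropy, and let $F=f*g$. Write $m=\tilde g/\bar g$ and $n=\tilde F/\bar F$, with $0/0=0$. Let
\[
B(t)=\tfrac12\big[(1+t)\log(1+t)+(1-t)\log(1-t)\big]=\sup_{\xi>0}\big(\xi|t|-\log\cosh\xi\big),\qquad |t|\le1.
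\]
Then
\[
D(2Y)=\int_Q\bar g\log\bar g,\qquad D(Y)-D(2Y)=\int_Q\bar g\,B(m),
\]
and the same identities hold for $X+Y$, with $\bar F$ and $n$.

Fix $z\in Q$ and $\xi>0$, and put $x_y=r\cos y/(\lambda\cos z)$. By the formula for $B$,
\[
\xi|m(y)|\leq\frac{B(m(y))}{x_y}+\frac{\log\cosh(\xi x_y)}{x_y}.
\]
Multiply by $K(z,y)\bar g(y)$, integrate over $y$ and use~\eqref{fold}. This gives
\[
\bar F(z)\big(\xi|n(z)|-\log\cosh\xi\big)\leq\int_Q\frac{K(z,y)}{x_y}\,\bar g(y)B(m(y))\,dy+\E\big[\bar g(y)\,\Xi_\xi(R_z)\big],
\]
where the expectation is over the pair $(y,M_z)$ constructed above. By~\eqref{gibbs} and~\eqref{cond}, the last term is at most $\gamma\Ent_z(\bar g)$, where $\Ent_z$ is taken under $P(z,\cdot)$.

Now take the supremum over $\xi$ and integrate over $z$. We have
\[
\int_Q\frac{K(z,y)}{x_y}\,dz=\lambda,\qquad \int_Q\Ent_z(\bar g)\,dz=D(2Y)-D(2X+2Y).
\]
Therefore
\[
D(X+Y)-D(2X+2Y)\leq\lambda\big[D(Y)-D(2Y)\big]+\gamma\big[D(2Y)-D(2X+2Y)\big].
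\]
Rearranging,
\begin{align*}
D(Y)-D(X+Y)&\geq(1-\lambda)\big[D(Y)-D(2Y)\big]+(1-\gamma)\big[D(2Y)-D(2X+2Y)\big]\\
&\geq(1-\lambda)\big[D(Y)-D(2Y)\big]+(1-\gamma)J(2X)\,D(2Y).
\end{align*}
The claim follows since $0\leq D(2Y)\leq D(Y)$.
\end{proof}

\begin{corollary}\label{crude}
If $f$ is symmetric decreasing, then $J(f)\geq(1-r^2)/14$.
\end{corollary}

\begin{proof}
Let $u_t$ be the uniform density on $[-t,t]$, $0<t\leq\pi$. Its first Fourier coefficient is $\sin t/t\leq1-t^2/\pi^2$. For $t\leq\pi/2$, Proposition~\ref{doubling} with $\gamma=\frac34$ gives
\[
J(u_t)\geq\min\{t^2/\pi^2,\ \tfrac14J(u_{2t})\}.
\]
As $J(u_\pi)=1$, induction yields $J(u_t)\geq t^2/\pi^2$ whenever $t=2^{-j}\pi$.

If $t'\le t$, then $u_t$ is an average of densities whose rearrangement is $u_{t'}$: rotate an interval of length $2t'$ in $\mathbb R/2t\mathbb Z$. So $J(u_t)\geq J(u_{t'})$, and $J(u_t)\geq t^2/(4\pi^2)$ for all $t$.

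Finally, $f=\int u_t\,d\nu(t)$ for some probability measure $\nu$. Viewing $X$ in $[-\pi,\pi]$, concavity of $J$ gives
\[
J(f)\geq\frac1{4\pi^2}\int t^2\,d\nu=\frac{3}{4\pi^2}\,\E X^2\geq\frac3{4\pi^2}\cdot2(1-r)\geq\frac{1-r^2}{14}.\qedhere
\]
\end{proof}

\section{Optimal entropy jumps in connected compact groups}

We begin with the application to random walks, which sharpens the rate obtained in~\cite{GKSW}.

\begin{corollary}[Optimal rates of convergence]\label{rates}
There is an absolute constant $C$ such that, for independent $X_1,\ldots,X_n$ with finite entropies on a connected, compact, metrizable abelian group,
\[
D(X_1+\cdots+X_n)\leq C\,D(X_1)\prod_{i=2}^n\rho(D(X_i))^2 .
\]
For von Mises steps on $\T$, the left-hand side is at least $\prod_{i=1}^n\rho(D(X_i))^2$.
\end{corollary}

\begin{proof}
Let $S_i=X_1+\cdots+X_i$. Call step $i\geq2$ exceptional if $(D(X_i),D(S_{i-1}))\in[\varepsilon,1/\varepsilon]^2$. The sequence $D(S_i)$ is nonincreasing, and by Theorem~\ref{main}$(ii)$ each exceptional step multiplies it by at most $1-(1-\lambda(1/\varepsilon))/14$. So the number of exceptional steps is bounded by an absolute constant. At such a step, $D(S_i)\leq\lambda(\varepsilon)^{-1}\lambda(D(X_i))D(S_{i-1})$. At every other step,~\eqref{sharp} applies.

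For von Mises steps, $S_n$ has first Fourier coefficient $\prod_i\rho(D(X_i))$. By Lemma~\ref{vm}$(i)$ and $(iv)$, its square is at most $D(S_n)$.
\end{proof}

Theorem~\ref{main}$(i)$ rests on the next two propositions, proved in Sections~\ref{sec:large} and~\ref{sec:small}.

\begin{proposition}\label{large}
There is an absolute constant $A>1$ such that $J(f)\geq1-\lambda(a)$ whenever $a\geq A$ and $f$ is a density on $\T$ with $D(f)\leq a$.
\end{proposition}

\begin{proposition}\label{small}
For each $A>0$ there is $b_0>0$ such that $D(f*g)\leq\lambda(D(f))D(g)$ for all densities on $\T$ with $D(f)\leq A$ and $D(g)\leq b_0$.
\end{proposition}

\begin{proof}[{\normalfont\scshape Proof of Theorem~\ref{main}}]
For $(i)$ and $(ii)$, Lemma~\ref{rearr} lets us assume that $G=\T$ and that both densities are symmetric decreasing. Part $(ii)$ is then Corollary~\ref{crude} together with Lemma~\ref{vm}$(iv)$.

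For $(i)$, take $A$ from Proposition~\ref{large} and the corresponding $b_0$ from Proposition~\ref{small}, and let $\varepsilon=\min\{b_0,1/A\}$. If $b\leq a$ and $(a,b)$ lies outside the square, then $a\geq A$ or $b\leq b_0$, so one of the two propositions applies. If $b>a$, exchanging $X$ and $Y$ gives $D(X+Y)\leq\lambda(b)a$, and this is at most $\lambda(a)b$ by Lemma~\ref{vm}$(i)$.

For $(iii)$, first let $G=\T$ and $g_t(y)=1+2t\cos y$. Then $v_\kappa*g_t=g_{\rho t}$, and $D(g_t)\sim t^2$ as $t\to0$, which gives the claim. In general, a nontrivial character $G\to\T$ is surjective and maps Haar measure to Haar measure. Composing densities with it preserves entropies and convolutions.
\end{proof}

\begin{proof}[{\normalfont\scshape Proof of Theorem~\ref{epi}}]
Assume without loss of generality that $a=D(X)\geq b=D(Y)$. By \cite[Theorem~1.2]{GKSW}, recalled in~\eqref{old1}, we can choose $\delta_0$ so that either $a$ is as small as we wish, or $G$ is finite and $\Sigma:=H(X)+H(Y)$ is as small as we wish.

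Suppose $a$ is small. If $G$ is connected, then $D(X+Y)\leq\lambda(a)b\leq ab$ by Theorem~\ref{main}. If $G$ is finite, we use the fact that a stochastic matrix contracts relative entropy by a factor no larger than the greatest total variation distance between its rows~\cite{Cohen}. With Pinsker's inequality, this gives $D(X+Y)\leq\sqrt{2a}\,b$. In both cases $D(X+Y)\leq b/2$, and so $\dE\geq a/2$.

Suppose $\Sigma$ is small. After translating, $0$ is a most likely value of both variables. Let $p=\PP(X\neq0)$ and $q=\PP(Y\neq0)$. Then $p\leq H(X)$ and $p\log(1/p)\leq H(X)$, and likewise for $q$. Hence $p,q\leq\Sigma/\log(1/\Sigma)$.

Condition on whether $X$ and $Y$ are both nonzero. If they are not, then $X\in\{0,X+Y\}$. Writing $H_2$ for the binary entropy, and using $H_2(t)\le2\sqrt t$ and $pH(X\,|\,X\ne0)\le H(X)\le 1$, we get
\[
H(X\,|\,X+Y)\leq H_2(pq)+(p+q)\log2+pq\,H(X\,|\,X\neq0)\leq3(p+q).
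\]
Since $2\dE=\Sigma-2H(X\,|\,X+Y)$, it follows that $\Sigma\big(1-12/\log(1/\Sigma)\big)\leq2\dE\leq\Sigma$. This implies the stated bounds.
\end{proof}

\subsection{Concentrated summands}\label{sec:large}

When $a$ is large, doubling multiplies $1-\lambda(a)$ by about $4$, which just balances the factor $1-\gamma=\frac14$ in Proposition~\ref{doubling}. Any fixed improvement of $\gamma$ therefore accumulates under iteration. The next lemma supplies one. Constants in this subsection are absolute.

\begin{lemma}\label{gain}
There are $\gamma<\frac34$ and $A_0$ with the following property. Let $a\geq A_0$ and $\lambda=\lambda(a)$, and let $f$ be symmetric decreasing, with $D(f)\leq a$ and $1-r^2\leq14(1-\lambda)$. Then~\eqref{cond} holds.
\end{lemma}

\begin{proof}
Let $a=D(v_\kappa)$, $\rho=\rho(a)$ and $\sigma=\kappa^{-1/2}$. For $A_0$ large, Lemma~\ref{vm} gives
\begin{equation}\label{near}
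1-r\leq C\sigma^2,\qquad |1-\lambda/r|\leq C\sigma^2\le\tfrac12,\qquad D(f\|v_\kappa)\leq\kappa(\rho-r)\leq C .
\end{equation}
Fix $z\in Q$ and drop it from the notation $M_z,V_z,R_z$. Put
\[
\beta=\frac{\lambda\cos z}{r},\qquad s=1-\E R=1-\frac{r^2}{\lambda},\qquad d=\E(R-1)_+,\qquad w=\min\{1,\sigma\tan z+\sigma^2\}.
\]
Thus $R=M/\beta$, $\rho-r\leq s\leq1$ and $d\leq1$.

\smallskip\noindent\emph{Step 1: $\E(1-R)_+^2\leq C(w^2+s)$.}
Let $t(x)=\frac\kappa4(1-\cos x)^2$, so that $t\leq\frac\kappa2(1-\cos x)$. By~\eqref{gibbs} and Lemma~\ref{vm}$(iii)$,
\[
\E\,t(X)\leq D(f\|v_\kappa)+\log\int v_\kappa e^{t}\leq\kappa(\rho-r)+\int v_\kappa\,te^t\leq\kappa s+C/\kappa .
\]
Hence $\E(1-\cos X)^2\leq4s+C\sigma^4$. Also $\E\sin^2X\leq2(1-r)\leq C\sigma^2$.

The function $\psi(x)=(\beta-x)_+^2$ is convex, so $2\psi(0)-\psi(|V|)\leq\psi(V)$ when $V<0$. Applying~\eqref{law} to $\psi-\psi(0)$ gives $\E\psi(M)\leq\E\psi(V)$. Since $X$ is symmetric,
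\[
\E(\beta-M)_+^2\leq\E(V-\beta)^2=\sin^2z\;\E\sin^2X+\cos^2z\;\E(\cos X-\lambda/r)^2 .
\]
Dividing by $\beta^2$ gives $\E(1-R)_+^2\leq C(\sigma^2\tan^2z+\sigma^4+s)$. The left-hand side is also at most $1$, and Step 1 follows.

\smallskip\noindent\emph{Step 2: $w\leq C(d+s)$.}
For $\theta\in(0,1)$, let $I=[\beta(1-\theta w),\beta(1+\theta w)]\subset(0,\infty)$ and $E=\{x\in[-\pi,\pi]:\cos(z-x)\in I\}$. The length of $I$ satisfies $|I|\leq4\theta(\sigma\sin z+\sigma^2)$. We claim that
\begin{equation}\label{anti}
\int_Ev_\kappa\leq C\theta^{1/3}.
\end{equation}
Recall that $v_\kappa\leq C/\sigma$. If $z\leq\theta^{-1/3}\sigma$, then $E$ has length at most $C|I|^{1/2}\leq C\theta^{1/3}\sigma$, and~\eqref{anti} follows. If $z>\theta^{-1/3}\sigma$, then the set $\{|x|>z/2\}$ has $v_\kappa$-mass at most $C\sigma^2/z^2\leq C\theta^{2/3}$. On $[-z/2,z/2]$, the derivative of $\cos(z-x)$ is at least $\frac12\sin z$. So the part of $E$ in that interval has length at most $2|I|/\sin z\leq C\theta\sigma$, and~\eqref{anti} follows again.

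Data processing gives $\PP(X\in E)\log(1/\int_Ev_\kappa)\leq D(f\|v_\kappa)+\log2$. By~\eqref{near} and~\eqref{anti}, we can fix an absolute $\theta$ for which $\PP(X\in E)\leq\frac12$. By~\eqref{law}, $\PP(M\in I)\leq\PP(V\in I)\leq\frac12$. Therefore $2d+s=\E|R-1|\geq\frac12\theta w$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $1/\gamma=\frac43(1+\eta)$ with $0<\eta\leq\frac18$. Fix $\xi>0$ and write $\varphi=\varphi(\xi)<1$. For $x\leq1$, use~\eqref{sc1} and the bound $(1-t)^{1+\eta}\leq(1-t)(1-\eta t)$ for $t\in[0,1]$:
\[
e^{\Xi_\xi(x)/\gamma}\leq1+\frac\varphi\gamma(x-1)+2\eta\varphi^2(1-x)^2 .
\]
For $x\geq1$, inequality~\eqref{sc2} gives
\[
e^{\Xi_\xi(x)/\gamma}\leq1+\frac\varphi\gamma(x-1)-\Phi\big(2\varphi(x-1)\big),\qquad\Phi(t):=1+\frac t{2\gamma}-(1+t)^{1/(2\gamma)}.
\]
Since $1/(2\gamma)\in[\frac23,\frac34]$, the function $\Phi$ is convex, $\Phi(0)=0$, and $\Phi(t)\geq ct^2$ on $[0,2]$. By Jensen's inequality, $\E\Phi(2\varphi(R-1)_+)\geq c\varphi^2d^2$. Using also $\varphi/\gamma\geq\varphi^2$, we obtain
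\[
\E e^{\Xi_\xi(R)/\gamma}-1\leq\varphi^2\big[2\eta\,\E(1-R)_+^2-s-cd^2\big].
\]
Steps 1 and 2 give $\E(1-R)_+^2\leq C(d^2+s)$. So the bracket is nonpositive once $\eta$ is a small enough absolute constant.
\end{proof}

\begin{proof}[{\normalfont\scshape Proof of Proposition~\ref{large}}]
Let
\[
k(a)=\frac{\inf\{J(f):D(f)\leq a\}}{1-\lambda(a)} .
\]
The infimum is unchanged if it is restricted to symmetric decreasing $f$. So $k\geq1/14$, by Corollary~\ref{crude}. Take $\gamma$ from Lemma~\ref{gain}. Since $4(1-\gamma)>1$, we can fix $\ell\in(0,\log2)$ and $\alpha$ with $1<\alpha<(1-\gamma)e^{2\ell}$. By Lemma~\ref{vm}$(iii)$, for all large $a$,
\begin{equation}\label{ratio}
(1-\gamma)\big(1-\lambda(a-\ell)\big)\geq\alpha\big(1-\lambda(a)\big).
\end{equation}

Let $X$ have a symmetric decreasing density with $D(X)\leq a$. If $1-r^2>14(1-\lambda(a))$, then $J(X)\geq1-\lambda(a)$ by Corollary~\ref{crude}. Otherwise, $\PP(\cos X\leq0)\leq1-r$ is uniformly small for large $a$. Then
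\[
D(X)-D(2X)=\log2-H(\operatorname{sgn}\cos X\,|\,2X)\geq\log2-H_2\big(\PP(\cos X\leq0)\big)\geq\ell ,
\]
so $D(2X)\leq a-\ell$. Lemma~\ref{gain}, Proposition~\ref{doubling} and~\eqref{ratio} now give
\[
J(X)\geq(1-\lambda(a))\min\{1,\alpha k(a-\ell)\}.
\]

We have shown that $k(a)\geq\min\{1,\alpha k(a-\ell)\}$ for all $a$ above some absolute $A_1>1$. Choose an integer $N$ with $\alpha^N\geq14$. Iterating $N$ times gives $k(a)\geq1$ for $a\geq A:=A_1+N\ell$.
\end{proof}

\subsection{Nearly uniform summands}\label{sec:small}

Constants in this subsection depend only on $A$. By Lemma~\ref{vm}$(i)$, for $0<a\leq A$ we have $ca\leq\lambda(a)\leq a$ and $\tau(a)\leq C$.

\begin{proof}[{\normalfont\scshape Proof of Proposition~\ref{small}}]
Suppose that $f,g$ satisfy $a=D(f)\leq A$, $b=D(g)\leq b_0$ and
\begin{equation}\label{viol}
D(f*g)>\lambda(a)b .
\end{equation}
Then $a,b>0$. We derive a contradiction when $b_0$ is small.

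\smallskip\noindent\emph{Step 1: we may assume that $f\leq C$.}
By the variational formula for $D$, there is a bounded function $\ell$ with $\int e^\ell=1$ and $\int(f*g)\ell>\lambda(a)b$. Put $L(x)=\int\ell(x+y)g(y)\,dy$. Then $\int fL>\lambda(a)b$, and $L\leq b$ by~\eqref{gibbs}.

Let $f_\theta=e^{\theta L}/Z_\theta$ be the normalized tilt. Choose the largest $\theta\in[0,\tau(a)/b]$ for which $a':=D(f_\theta)\leq a$. Then $\theta>0$, and either $a'=a$ or $\theta=\tau(a)/b$. The density $f_\theta$ maximizes $\theta\int fL-D(f)$. Together with the concavity of $\lambda$, this gives
\[
D(f_\theta*g)\geq\int f_\theta L\geq\int fL-\frac{b(a-a')}{\tau(a)}>b\big[\lambda(a)-\lambda'(a)(a-a')\big]\geq\lambda(a')b .
\]
So $(f_\theta,g)$ is again a counterexample. Moreover $\log Z_\theta=\theta\int f_\theta L-a'\geq-A$, and hence $f_\theta\leq e^{\tau(A)+A}$.

By Lemma~\ref{rearr}, we may now assume that $f\leq C$, that $f$ is symmetric decreasing, and that $g$ is even. We fix this $f$ and write $a=D(f)$, $\lambda=\lambda(a)$, $\rho=\rho(a)$. Since $f$ is bounded, $\|f-1\|_2^2\leq Ca$.

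\smallskip\noindent\emph{Step 2: we may assume that $\|g-1\|_\infty\leq C\sqrt b$.}
The set $\mathcal G$ of even densities with $D(g)\leq b_0$ is weakly compact in $L^1$, and $D$ is weakly lower semicontinuous on it. Since $f$ is bounded, weak convergence of $g$ implies bounded pointwise convergence of $f*g$. Therefore $D(f*g)-\lambda D(g)$ attains its maximum on $\mathcal G$. Let $g$ be a maximizer, $b=D(g)$ and $F=f*g$. Then~\eqref{viol} still holds. By Pinsker's and Young's inequalities, for small $b_0$,
\[
\|F-1\|_\infty\leq C\sqrt b\leq\tfrac12,\qquad\|F-1\|_2\leq\|f-1\|_2\|g-1\|_1\leq C\sqrt{ab}.
\]

Put $L=f*\log F$. Every density $g'$ satisfies $D(f*g')\geq\int g'L$, with equality for $g'=g$. So $g$ also maximizes $\int g'L-\lambda D(g')$ over $\mathcal G$. The unique maximizer of the latter functional is the normalized tilt $e^{\theta L}/Z_\theta$, where $\theta$ is the largest number in $[0,1/\lambda]$ for which this tilt lies in $\mathcal G$. Consequently
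\[
\|\log g\|_\infty\leq\frac{\sup L-\inf L}{\lambda}\leq\frac2\lambda\|f-1\|_2\|\log F\|_2\leq C\sqrt b .
\]
This proves the claim. It also gives $\|F-1\|_\infty\leq\|f-1\|_2\|g-1\|_2\leq C\sqrt{ab}$.

\smallskip\noindent\emph{Step 3: a spectral gap.}
Since $f$ is a mixture of the densities $u_t$, and $|\sin nt|\leq n\sin t$ on $[0,\pi]$, we have $|r_n|\leq r\le\rho$. By Lemma~\ref{vm}$(iv)$, Pinsker's inequality and $\kappa=2\tau\rho$,
\begin{equation}\label{pinsk}
|r_n-\rho_n|\leq\sqrt{2\kappa(\rho-r)}\leq C\sqrt{\rho(\rho-r)} .
\end{equation}
For $n\geq2$, Lemma~\ref{vm}$(ii)$ therefore gives
\[
|r_n|\leq\min\big\{r,\ \rho^2+C\sqrt{\rho(\rho-r)}\big\}\leq(1-c)\rho .
\]
Here the second bound is used when $(\rho-r)/\rho$ is small, recalling that $\rho\leq\rho(A)<1$, and the first is used otherwise. Thus
\begin{equation}\label{gap}
\lambda-r_n^2\geq ca\qquad(n\geq2).
\end{equation}

\smallskip\noindent\emph{Step 4: expansion.}
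Write $y=g-1=2\sum_{n\geq1}s_n\cos nx$, $s=s_1$ and $T^2=\sum_{n\geq2}s_n^2$. Whenever $\|y\|_\infty\leq\beta\leq\frac12$, we have
\begin{gather*}
D(g)=\tfrac12\int y^2-\tfrac16\int y^3+\tfrac1{12}\int y^4+O(\beta^5),\\
\int y^3=6s^2s_2+O(\beta T^2),\qquad\int y^4=6s^4+O(\beta^3T).
\end{gather*}
Combining these, and using $\beta^3T\le\beta T^2+\beta^5$,
\begin{equation}\label{taylor}
D(g)=s^2+T^2-s^2s_2+\tfrac12s^4+O(\beta T^2+\beta^5).
\end{equation}
Apply this to $g$ with $\beta=C\sqrt b$. Apply it also to $F$, whose coefficients are $r_ns_n$, with $\beta=C\sqrt{ab}$. Since $r_n^2\leq a$, inequality~\eqref{viol} becomes
\begin{equation}\label{expand}
\begin{split}
0<{}&-(\lambda-r^2)s^2-\sum_{n\geq2}(\lambda-r_n^2)s_n^2+(\lambda-r^2r_2)s^2s_2-\tfrac12(\lambda-r^4)s^4\\
&+O\big(a\sqrt b\,T^2+ab^{5/2}\big).
\end{split}
\end{equation}

For small $b_0$, \eqref{gap} and~\eqref{expand} imply
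\[
(\lambda-r^2)s^2+caT^2\leq Ca(bT+b^{5/2}).
\]
It follows first that $T\leq Cb$. Then~\eqref{taylor} gives $s^2=b+O(b^2)$, and so $\lambda-r^2\leq Cab$. By~\eqref{pinsk}, $|r_2-\rho_2|\leq C\sqrt{ab}$.

Since $\rho_2\leq a$, each of $r_2^2-\rho_2^2$, $r^2r_2-\lambda\rho_2$ and $r^4-\lambda^2$ is $O(a\sqrt b)$. Dropping from~\eqref{expand} the first term and the terms with $n\geq3$, we find
\[
0<-(\lambda-\rho_2^2)s_2^2+\lambda(1-\rho_2)s^2s_2-\tfrac12\lambda(1-\lambda)s^4+O(ab^{5/2}).
\]
Maximizing over $s_2$ gives
\begin{equation}\label{last}
0<-q(a)s^4+O(ab^{5/2}),\qquad q(a):=\frac{\lambda(1-\lambda)}2-\frac{\lambda^2(1-\rho_2)^2}{4(\lambda-\rho_2^2)} .
\end{equation}

The sign of $q(a)$ is that of $\Gamma(\rho_2)$, where $\Gamma(t)=2(1-\lambda)(\lambda-t^2)-\lambda(1-t)^2$. This function is concave, and
\[
\Gamma(\lambda)=\lambda(1-\lambda)^2,\qquad\Gamma(0)=\lambda(1-2\lambda),\qquad\Gamma(2\lambda-1)=2(1-\lambda)^2(2\lambda-1).
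\]
So $\Gamma$ is positive at $\lambda$ and nonnegative at $\max\{0,2\lambda-1\}$. By Lemma~\ref{vm}$(ii)$, $q(a)>0$ for all $a>0$. Also $q$ is continuous, and $q(a)/a\to\frac14$ as $a\to0$. Hence $q(a)\geq ca$ on $(0,A]$. Since $s^4=b^2+O(b^3)$, inequality~\eqref{last} is impossible when $b_0$ is small enough.
\end{proof}

\end{document}
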